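\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{indentfirst}
\usepackage[margin=3.1cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the mean-field two-point estimates for weakly self-avoiding walks in dimensions $d>4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duminil-Copin and Panis proved matching upper and lower bounds on the full-space and half-space two-point functions of the weakly self-avoiding walk in dimensions $d>4$, at and near criticality. We give a short and self-contained proof of all four bounds. Their multiscale regularity theory is replaced by a symmetry of the exit weights of boxes, which we use only at a point where a weighted two-point function is maximal. The proof needs no lace expansion, no Fourier analysis, and no random walk estimate.
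\end{abstract}

\section{Introduction}

Above its upper-critical dimension, a lattice model is expected to display \emph{mean-field} behaviour. In particular, its two-point function should resemble the Green function of a random walk, damped exponentially beyond a length which diverges at the critical point. The weakly self-avoiding walk in dimensions $d>4$ is the simplest interacting model on which to test a method for proving this.

The classical method is the lace expansion of Brydges and Spencer \cite{BS85}, which Hara and Slade \cite{HS92} extended to the strictly self-avoiding walk in all dimensions $d>4$. It gives the decay $|x|^{2-d}$ of the critical two-point function \cite{Har08}, with streamlined proofs for weak interaction in \cite{BHK18,Sla22}. It also gives a near-critical upper bound \cite{Sla23} and, for the strictly self-avoiding walk, precise near-critical asymptotics \cite{LS26}. These results concern the full space.

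Duminil-Copin and Panis \cite{DCPa} found a route that avoids the expansion. Starting from the Simon--Lieb inequality and an approximate converse, they obtained two-sided near-critical bounds both in the full space and in a half-space. More recently, Duminil-Copin, Markar, Panis and Slade \cite{DMPS26} gave an expansion-free argument that covers many models, but yields a full-space upper bound with a small loss in the power of $|x|$. For percolation, Panis and Schapira \cite{PS26} derive near-critical bounds by a short argument which takes the critical estimate as an assumption.

The purpose of this article is to reprove the two main theorems of \cite{DCPa} by a simpler argument. Everything that we use is proved below. A comparison of the two proofs closes this section.

\paragraph{Notations.} We write $\mathbf e_1,\dots,\mathbf e_d$ for the standard basis, $|x|:=\max_j|x_j|$, and $y\sim z$ when $y$ and $z$ are adjacent in $\Z^d$. The boxes are $\Lambda_n:=\{x\in\Z^d:|x|\le n\}$ and $\Lambda_n(x):=x+\Lambda_n$. The half-spaces are $\HH_n:=\{x\in\Z^d:x_1\ge-n\}$ and $\HH:=\HH_0$. A \emph{measure} is a function $\mu:\Z^d\to[0,\infty)$. Its total mass is $\|\mu\|_1$, it is \emph{even} if $\mu(-w)=\mu(w)$ for all $w$, and it acts on functions by
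\[
\mu f(v):=\sum_{w}\mu(w)f(v+w).
\]
The letters $c,C$ denote positive constants that depend only on $d$ and may change from line to line.

\subsection{Definitions and statements of the results}

Fix $\lambda\in[0,1]$. A nearest-neighbour path $\gamma$ with $|\gamma|\ge0$ steps is penalised by the factor
\begin{equation}
\rho(\gamma):=\prod_{0\le s<t\le|\gamma|}\big(1-\lambda\mathds 1_{\gamma(s)=\gamma(t)}\big).
\end{equation}
For $\beta\ge0$, the \emph{two-point function} of $\Lambda\subset\Z^d$ is
\begin{equation}
G^\Lambda_\beta(x,y):=\sum_{\gamma}\beta^{|\gamma|}\rho(\gamma),
\end{equation}
where the sum runs over the paths from $x$ to $y$ that stay in $\Lambda$. It is symmetric in $x$ and $y$, and vanishes unless both lie in $\Lambda$. We omit the superscript $\Z^d$. The \emph{susceptibility} is $\chi(\beta):=\sum_xG_\beta(0,x)$ and the critical point is $\beta_c:=\sup\{\beta:\chi(\beta)<\infty\}$. Since $\chi(\beta)\le\sum_{k\ge0}(2d\beta)^k$, we have $\beta_c\ge\frac1{2d}$.

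For $v\in S\subset\Z^d$, define the \emph{exit weights} of $S$ and, when $0\in S$, their total mass:
\begin{equation}
\nu^S_\beta(v,z):=\mathds 1_{z\notin S}\sum_{y\in S:\,y\sim z}G^S_\beta(v,y)\beta,
\qquad
\varphi_\beta(S):=\sum_z\nu_\beta^S(0,z).
\end{equation}
As in \cite{DCPa}, distances are measured in units of the \emph{sharp length}
\begin{equation}
L_\beta:=\inf\{k\ge1:\varphi_\beta(\Lambda_k)\le e^{-2}\}\in[1,\infty].
\end{equation}
The following statements are Theorems 1.1 and 1.2 of \cite{DCPa}.

\begin{Thm}[Upper bounds]\label{thm:upper}
For each $d>4$ one can find $C,\lambda_0>0$ such that, whenever $\lambda<\lambda_0$, $\beta\le\beta_c$ and $x\in\Z^d$,
\begin{align}
G_\beta(0,x)&\le\frac{C}{(1\vee|x|)^{d-2}}\exp(-|x|/L_\beta),\\
G^\HH_\beta(0,x)&\le\frac{C}{(1\vee|x_1|)^{d-1}}\exp(-|x_1|/L_\beta).
\end{align}
\end{Thm}

\begin{Thm}[Lower bounds]\label{thm:lower}
For each $d>4$ one can find $c,C,\lambda_0>0$ such that, whenever $\lambda<\lambda_0$, $\frac1{2d}\le\beta\le\beta_c$ and $x\in\Z^d$,
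\begin{align}
G_\beta(0,x)&\ge\frac{c}{(1\vee|x|)^{d-2}}\exp(-C|x|/L_\beta),\\
G^\HH_\beta(0,x)&\ge\frac{c}{(1\vee|x|)^{d-1}}\exp(-C|x|/L_\beta)\qquad\text{if }x_1=|x|.
\end{align}
\end{Thm}

The bubble condition and the mean-field exponents of the susceptibility and of the correlation length are consequences of these bounds, see \cite[Section~1.1]{DCPa}.

As $\beta\uparrow\beta_c$, the two-point functions and the $\varphi_\beta(\Lambda_k)$ increase to their values at $\beta_c$. So does $L_\beta$, because $L_\beta>k$ means that $\varphi_\beta(\Lambda_i)>e^{-2}$ for $1\le i\le k$. It is therefore enough to prove the upper bounds for $\beta<\beta_c$ and the lower bounds for $\frac1{4d}\le\beta<\beta_c$. \emph{From now on, $d>4$ and $\beta<\beta_c$}, and we usually omit the subscript $\beta$. In order to treat the two geometries together, we set
\[
G(x):=G_\beta(0,x),\qquad P(x):=G^\HH_\beta(0,x),
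\]
and we let $(f,p)$ stand for either $(G,d-2)$ or $(P,d-1)$ throughout.

\subsection{The fundamental inequalities}

Like \cite{DCPa}, we start by cutting a path when it first leaves a set. This gives an inequality of Simon--Lieb type \cite{Sim80,Lie80} and a converse with an error term. The short proof is in Appendix~\ref{app}.

\begin{Lem}\label{lem:SL}
Let $v\in S\subset\Lambda\subset\Z^d$ and $x\in\Z^d$. Then
\begin{equation}\label{eq:SL}
0\le G^S(v,x)+\sum_z\nu^S(v,z)G^\Lambda(z,x)-G^\Lambda(v,x)\le\lambda\sum_{u\in S}E^{S,\Lambda}(v,u)G^\Lambda(u,x),
\end{equation}
where
\begin{equation}
E^{S,\Lambda}(v,u):=G^S(v,u)\sum_z\nu^S(u,z)G^\Lambda(z,u).
\end{equation}
\end{Lem}

\paragraph{What is new and what is borrowed.} Lemma~\ref{lem:SL} readily controls \emph{sums} of $f$ over hyperplanes or faces of boxes. The difficulty is to pass to individual values. For the upper bounds, \cite{DCPa} does this by showing, through a reflection and an induction over scales, that $f$ has arbitrarily small oscillations on mesoscopic boxes. For the lower bounds, it removes a parity restriction from this estimate, introduces a second correlation length, proves a Harnack inequality using random walk estimates from \cite{DCPb}, and runs two more inductions to go beyond the scale $L_\beta$.

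None of these steps is needed here. We observe that after only $d$ exits from suitable boxes, the weights issued from $y$ and from $y+2h$ share a fixed fraction of their mass, whatever $h\in\Z^d$ is (Lemma~\ref{lem:overlap}). This is a weak form of regularity, but it suffices at a point where $f$ is almost maximal. We create such a point by maximising $f$ against a weight. A polynomial weight gives Theorem~\ref{thm:upper}, and an exponential weight gives Theorem~\ref{thm:lower} at all distances at once.

The idea of working in a half-space, the use of reflections to cancel exit weights, and the summed estimates are due to \cite{DCPa}. Specifically, Lemmas~\ref{lem:SL}, \ref{lem:mass} and \ref{lem:full} and the computation \eqref{eq:error} are taken from there, and Lemma~\ref{lem:seed} is a summed version of an argument in \cite[Section~3.2]{DCPa}. Bootstrap arguments of this kind go back to Slade \cite{Sla87}. Working at a weighted maximum is a familiar device in proofs of the Krylov--Safonov Harnack inequality \cite{KS80}. The principle that an oscillation estimate and a polynomial lower bound together imply a Harnack inequality can be found in the work of Luiro, Parviainen and Saksman \cite[Section~4]{LPS13}.

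\section{Proof of Theorem~\ref{thm:upper}}

The proof is a bootstrap on a single number, which measures the error in \eqref{eq:SL}.

\begin{Def}
For $\beta<\beta_c$, let
\begin{equation}
\eps=\eps(\beta):=2d\lambda\,\sup_{n\ge0}\sum_{u\in\HH_n}E^{\HH_n,\Z^d}(0,u).
\end{equation}
We also fix two constants $\eta,\eps_0\in(0,1)$ by $4\eta=(2d)^{-d}$ and $(1+\eps_0)^d=1+\eta$.
\end{Def}

The bounds $\sum_uG^{\HH_n}(0,u)\le\chi$, $\sum_z\nu^{\HH_n}(u,z)\le\beta\chi$ and $G\le\chi$ show that
\begin{equation}\label{eq:finite}
\eps(\beta)\le2d\lambda\beta\chi(\beta)^3<\infty.
\end{equation}
There are three steps. We first prove that $f$ has a mean value property up to an error $\eps$. We then show that if $\eps\le\eps_0$, an approximate maximum of $f$ cannot be an isolated peak. Finally, we deduce pointwise bounds, and these improve $\eps\le\eps_0$ to $\eps\le C\lambda$.

\subsection{A mean value property}

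\begin{Lem}\label{lem:mass}
Let $n\ge0$, let $S$ be $\HH_n$ or $\Lambda_n$, and let $\Lambda\supset S$. Then
\begin{equation}
\lambda\sum_{u\in S}E^{S,\Lambda}(0,u)\le\eps\qquad\text{and}\qquad\varphi(S)\le1+\eps.
\end{equation}
\end{Lem}

\begin{proof}
Since $G^\Lambda\le G$, we may take $\Lambda=\Z^d$. The first bound is then clear for $\HH_n$. The box $\Lambda_n$ is the intersection of $2d$ images of $\HH_n$ under lattice symmetries, and an edge leaving $\Lambda_n$ leaves one of them. Hence $\sum_uE^{\Lambda_n,\Z^d}(0,u)\le2d\sum_uE^{\HH_n,\Z^d}(0,u)$, which gives the first bound for $\Lambda_n$. Summing the right inequality of \eqref{eq:SL} over $x\in\Z^d$ now yields $\varphi(S)\chi-\chi\le\eps\chi$.
\end{proof}

Set $\nu_0:=\delta_0$ and $\nu_m:=\nu^{\Lambda_{m-1}}(0,\cdot)$ for $m\ge1$. The measure $\nu_m$ is supported in $\Lambda_m$, has mass at most $1+\eps$, and is invariant under permutations and sign changes of the coordinates.

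\begin{Lem}[Mean value property]\label{lem:mean}
Let $\mu=\nu_{m_1}*\dots*\nu_{m_k}$. If $v_1\ge R\ge m_1+\dots+m_k$, then
\begin{equation}\label{eq:mean}
0\le\mu f(v)-f(v)\le\big((1+\eps)^k-1\big)\max_{\Lambda_R(v)}f.
\end{equation}
\end{Lem}

\begin{proof}
Let $k=1$ and $m_1\ge1$, the case $m_1=0$ being trivial. The box $S=\Lambda_{m_1-1}(v)$ is contained in $\HH\setminus\{0\}$. The claim is thus \eqref{eq:SL} with $x=0$ and $\Lambda\in\{\Z^d,\HH\}$, combined with Lemma~\ref{lem:mass}. For $k\ge2$, let $\mu'$ be the convolution of the first $k-1$ factors. Apply the case $k=1$ to $\nu_{m_k}$ at the points $v+w$ and sum against $\mu'(w)$. We get
\[
0\le\mu f(v)-\mu'f(v)\le\eps(1+\eps)^{k-1}\max_{\Lambda_R(v)}f,
\]
and \eqref{eq:mean} follows by induction.
\end{proof}

\subsection{Behaviour near an approximate maximum}

For $h\in\Z^d$, put $\mu_h:=\nu_{|h_1|}*\dots*\nu_{|h_d|}$. Both theorems rest on the next observation.

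\begin{Lem}[Overlap]\label{lem:overlap}
For every $h\in\Z^d$, there is an even measure $\sigma_h$, supported in $\Lambda_{d|h|}$, such that
\begin{equation}
\sigma_h(\cdot-h)\le\mu_h,\qquad\sigma_h(\cdot+h)\le\mu_h,\qquad\|\sigma_h\|_1\ge4\eta\|\mu_h\|_1.
\end{equation}
If $|h|\le1$, then $\sigma_h$ is a multiple of $\delta_0$.
\end{Lem}

\begin{proof}
For $m\ge1$, the measure $\nu_m$ is carried by the $2d$ disjoint faces
\[
\{w:w_j=\pm m,\ |w_i|<m\text{ for all }i\ne j\},
\]
and gives them equal mass. By symmetry, two opposite faces carry translates of one even measure, namely
\[
\sigma_{j,m}(w):=\mathds 1_{w_j=0}\,\nu_m(w+m\mathbf e_j)=\mathds 1_{w_j=0}\,\nu_m(w-m\mathbf e_j).
\]
It is supported in $\Lambda_{m-1}$, has mass $\frac1{2d}\|\nu_m\|_1$, and satisfies $\sigma_{j,m}(\cdot\pm m\mathbf e_j)\le\nu_m$. With $\sigma_{j,0}:=\delta_0$, the measure $\sigma_h:=\sigma_{1,|h_1|}*\dots*\sigma_{d,|h_d|}$ has all the required properties.
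\end{proof}

\begin{Prop}[No isolated peak]\label{prop:peak}
Assume that $\eps\le\eps_0$. Let $s\ge0$ be an integer and let $y\in\Z^d$ satisfy $y_1\ge2ds$. If $f\le(1+\eta)f(y)$ on $\Lambda_{2ds}(y)$, then
\begin{equation}
f(y+2h)\ge\eta f(y)\qquad\text{for all }h\in\Lambda_s.
\end{equation}
\end{Prop}

\begin{proof}
Let $F:=(1+\eta)f(y)$. By Lemma~\ref{lem:overlap}, the difference $\mu_h-\sigma_h(\cdot-h)$ is a measure on $\Lambda_{ds}$ of mass at most $(1-4\eta)(1+\eps)^d\le1-3\eta$. Lemma~\ref{lem:mean} with $R=ds$, used at $y$ and at $y+2h$, gives
\begin{align*}
f(y)&\le\mu_hf(y)\le\sigma_hf(y+h)+(1-3\eta)F,\\
\sigma_hf(y+h)&\le\mu_hf(y+2h)\le f(y+2h)+\eta F.
\end{align*}
Therefore $f(y+2h)\ge f(y)-(1-2\eta)F\ge\eta f(y)$.
\end{proof}

\subsection{Closing the bootstrap}

\begin{Prop}[Half-space bound]\label{prop:half}
Assume that $\eps\le\eps_0$. For all $n\ge0$ and $x\in\HH$,
\begin{equation}\label{eq:half}
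\sum_{z:\,z_1=n}P(z)\le8d\qquad\text{and}\qquad P(x)\le\frac{C}{(1+x_1)^{d-1}}.
\end{equation}
\end{Prop}

\begin{proof}
Reversing and translating paths shows that $\beta\sum_{z_1=n}P(z)=\varphi(\HH_n)\le2$. This proves the first bound if $\beta\ge\frac1{4d}$. For smaller $\beta$, the sum is at most $\chi\le2$.

The function $P$ decays exponentially, since $P(x)\le(\beta/\beta')^{|x|}\chi(\beta')$ for $\beta<\beta'<\beta_c$. We may therefore choose $y\in\HH$ that maximises $(1+y_1)^{d-1}P(y)$. Define $\delta\in(0,\frac1{2d})$ by $(1-2d\delta)^{1-d}=1+\eta$, and let $s:=\lfloor\delta(1+y_1)\rfloor$. The integer $2ds$ is smaller than $1+y_1$, so $y_1\ge2ds$. Every $z\in\Lambda_{2ds}(y)$ has $1+z_1\ge(1-2d\delta)(1+y_1)$, and hence $P(z)\le(1+\eta)P(y)$ by the choice of $y$. Proposition~\ref{prop:peak} applies, and
\[
8d\ge\sum_{h\in\Lambda_s:\,h_1=0}P(y+2h)\ge\eta(2s+1)^{d-1}P(y)\ge\eta\delta^{d-1}(1+y_1)^{d-1}P(y).
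\]
This is the second bound, with $C=8d/(\eta\delta^{d-1})$.
\end{proof}

We pass to the full space by moving the boundary one layer at a time. Let $\pi_0:=\delta_0$ and $\pi_i:=\nu^{\HH_{i-1}}(0,\cdot)$ for $i\ge1$. The measure $\pi_i$ has mass at most $1+\eps$ and is carried by the points $z$ with $z_1=-i$, for which $G^{\HH_i}(z,x)=P(x-z)$. For $i\ge1$, $S=\HH_{i-1}$ and $\Lambda=\HH_i$, Lemma~\ref{lem:SL} thus reads
\begin{equation}\label{eq:layer}
0\le(\pi_i*P)(x)-\big[G^{\HH_i}(0,x)-G^{\HH_{i-1}}(0,x)\big]\le\lambda\sum_uE^{\HH_{i-1},\HH_i}(0,u)G^{\HH_i}(u,x).
\end{equation}

\begin{Lem}\label{lem:full}
Assume that $\eps\le\eps_0$. For all $x\in\Z^d$, $v\in\HH$ and $j\ge0$,
\begin{align}
G(x)&\le\frac{C}{(1+|x|)^{d-2}},\label{eq:full}\\
\sum_{u:\,u_1=j}G^\HH(v,u)&\le16d\big(1+\min(v_1,j)\big).\label{eq:plane}
\end{align}
\end{Lem}

\begin{proof}
Summing the left inequality of \eqref{eq:layer} over $i$ gives
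\[
G^{\HH_n}(0,x)\le\sum_{i=0}^n(\pi_i*P)(x).
\]
For \eqref{eq:full}, assume by symmetry that $x_1=|x|$ and let $n\to\infty$. By \eqref{eq:half}, the term of index $i$ is at most $C(1+|x|+i)^{1-d}$, and the bound follows. For \eqref{eq:plane}, take $n=v_1$ and sum over the hyperplane $\{x_1=j-n\}$. By \eqref{eq:half}, each index $i$ contributes at most $2\cdot8d$. The indices $i<n-j$ contribute nothing, because $P$ vanishes outside $\HH$.
\end{proof}

\begin{Prop}\label{prop:boot}
There are $K,\lambda_1>0$, depending only on $d$, such that $\eps(\beta)\le K\lambda<\eps_0$ for all $\lambda<\lambda_1$ and $\beta<\beta_c$.
\end{Prop}

\begin{proof}
Suppose first that $\eps(\beta)\le\eps_0$. Let $u\in\HH_n$ have $u_1=j-n$. The measure $\nu^{\HH_n}(u,\cdot)$ has mass $\varphi(\HH_j)\le2$ and is carried by points at distance at least $j+1$ from $u$. Lemma~\ref{lem:full} therefore gives
\begin{equation}\label{eq:error}
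\eps(\beta)\le2d\lambda\sum_{j\ge0}16d(1+j)\cdot2\cdot\frac{C}{(2+j)^{d-2}}=:K\lambda,
\end{equation}
where $K$ is finite because $d>4$.

Let $\lambda<\lambda_1:=\eps_0/K$. We have shown that $\eps$ takes no value in $(K\lambda,\eps_0]$. Now $\beta\mapsto\eps(\beta)$ is a supremum of power series with non-negative coefficients, so it is convex. By \eqref{eq:finite}, it is finite on $[0,\beta_c)$ and tends to $\eps(0)=0$ as $\beta\downarrow0$. Hence it is continuous on $[0,\beta_c)$, and never exceeds $K\lambda$.
\end{proof}

It only remains to insert the exponential factor.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:upper}}]
Let $\lambda<\lambda_1$ and set $M(n):=\sup\{f(v):v_1\ge n\}$ for $n\ge0$. Proposition~\ref{prop:boot}, \eqref{eq:half} and \eqref{eq:full} give
\begin{equation}\label{eq:M}
M(n)\le C(1+n)^{-p}.
\end{equation}
We may assume that $L=L_\beta$ is finite. The measure $\nu_{L+1}$ has mass at most $e^{-2}$, of which at most one half lies in $\{w_1<0\}$. For $n\ge L+1$, the left inequality of \eqref{eq:mean} thus yields
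\[
M(n)\le\tfrac12e^{-2}\big(M(n)+M(n-L-1)\big).
\]
As $2e^2-1>e^{5/2}$, this implies $M(n)\le e^{-5/2}M(n-L-1)$. Given $n\ge0$, we iterate this $k:=\lfloor\frac{4n}{5(L+1)}\rfloor$ times and then use \eqref{eq:M}. Since $L+1\le2L$, we find
\[
M(n)\le Ce^{-5k/2}(1+n/5)^{-p}\le C(1+n)^{-p}e^{-n/L}.
\]
The theorem follows, because $P$ vanishes outside $\HH$ and $G$ is invariant under the symmetries of the lattice.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

In this section, $\lambda<\lambda_1$ and $\frac1{4d}\le\beta<\beta_c$, so that all the estimates of the previous section hold. Write $L=L_\beta$. We have $\frac12\le2d\beta=\|\nu_1\|_1\le2$. Together with the definition of $L$, this gives
\begin{equation}\label{eq:masslow}
\|\nu_m\|_1\ge e^{-2}\qquad\text{for }0\le m\le L.
\end{equation}
We first show that a large value of $f$ spreads to distance $as$ at a cost polynomial in $a$, provided that $f$ grows slowly at scale $s$. We then find one point at which $f$ has the right order, and conclude by playing the polynomial cost against an exponential weight.

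\subsection{A Harnack-type estimate}

Set $b:=(1+\eta)^{1/(2d)}>1$.

\begin{Prop}\label{prop:harnack}
There is $c_1=c_1(d)>0$ such that the following holds for every integer $a\ge1$, provided that $\lambda$ is small enough in terms of $a$ and $d$. Let $s\ge1$ be an integer with $as\le L$, let $r:=4das$, and let $y\in\Z^d$ satisfy $y_1\ge r$. If
\begin{equation}\label{eq:slow}
f(z)\le b^{|z-y|/s}f(y)\qquad\text{for all }z\in\Lambda_r(y),
\end{equation}
then $f\ge c_1a^{-d}f(y)$ on $\Lambda_{as}(y)$.
\end{Prop}

\begin{proof}
Let $B:=\{2h:h\in\Lambda_s\}$. By \eqref{eq:slow} and Proposition~\ref{prop:peak}, we have $f\ge\eta f(y)$ on $y+B$. Given $v\in\Lambda_{as}(y)$, write $y-v=g+2h$ with $g\in\{0,1\}^d$ and $h\in\Lambda_{as}$, and put $\mu:=\mu_g*\mu_h*\mu_h$. By Lemma~\ref{lem:overlap} and \eqref{eq:masslow}, the measures $\sigma_g$ and $\sigma_h$ have mass at least $4\eta e^{-2d}$, and $\sigma_g$ is a multiple of $\delta_0$. Moreover, $\mu$ dominates the translate of $\sigma_g*\sigma_h*\sigma_h$ by $y-v$. Hence
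\[
\mu f(v)\ge c\,(\sigma_h*\sigma_h)(B)\,f(y).
\]
We bound the right-hand side as one bounds the return probability of a symmetric walk. Cover the support of $\sigma_h$ by $(2da+1)^d$ disjoint cubes with $s$ sites on each side, and split each cube into its classes modulo $2\Z^d$. This produces at most $Ca^d$ cells $Q$, and two points of the same cell differ by an element of $B$. Since $\sigma_h$ is even, the Cauchy--Schwarz inequality gives
\[
(\sigma_h*\sigma_h)(B)\ge\sum_Q\sigma_h(Q)^2\ge\frac{\|\sigma_h\|_1^2}{Ca^d}.
\]
Thus $\mu f(v)\ge2c_1a^{-d}f(y)$ for some $c_1=c_1(d)>0$. On the other hand, Lemma~\ref{lem:mean} with $R=3das$, Proposition~\ref{prop:boot} and \eqref{eq:slow} show that
\[
\mu f(v)-f(v)\le\big((1+K\lambda)^{3d}-1\big)b^{4da}f(y).
\]
For $\lambda$ small enough in terms of $a$ and $d$, this is at most $c_1a^{-d}f(y)$.
\end{proof}

\subsection{Conclusion}

\begin{Lem}[One good point]\label{lem:seed}
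Let $\lambda$ be small enough in terms of $d$. For every integer $k$ with $1\le k<L/2$, the set $T:=\{x\in\Lambda_{3k}:x_1=k\}$ contains a point at which $f\ge ck^{-p}$.
\end{Lem}

\begin{proof}
As $T$ has at most $Ck^{d-1}$ elements, it suffices to show that $\sum_TP\ge c$ and $\sum_TG\ge ck$.

Let $A_m:=\{x:x_1=|x|=m\}$. For $x\in A_m$ we have $P(x)=G^{\HH_m}(-x,0)\ge G^{\Lambda_m}(0,-x)$. By symmetry of the box, it follows that
\begin{equation}\label{eq:face}
\sum_{x\in A_m}P(x)\ge\frac{\varphi(\Lambda_m)}{2d\beta}\ge\frac{e^{-2}}2\qquad\text{for }1\le m<L.
\end{equation}
Taking $m=k$ settles the case of $P$.

For $G$, we fix $1\le i\le k$ and sum the right inequality of \eqref{eq:layer} over $x\in T$. The points $z\in\Lambda_i$ with $z_1=-i$ satisfy $\pi_i(z)\ge\nu_i(z)$ and $z+A_{k+i}\subset T$. By \eqref{eq:masslow} and \eqref{eq:face},
\[
\sum_{x\in T}(\pi_i*P)(x)\ge\frac{e^{-2}}{2d}\cdot\frac{e^{-2}}2.
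\]
In the error term, we group the points $u$ according to $j:=u_1+i\ge1$. Using \eqref{eq:plane} for the sums over $u$ and $x$, and Lemma~\ref{lem:mass} and \eqref{eq:half} for the sum over $z$, we obtain
\[
\lambda\sum_uG^{\HH_{i-1}}(0,u)\sum_z\nu^{\HH_{i-1}}(u,z)P(u-z)\sum_{x\in T}G^{\HH_i}(u,x)\le C\lambda\sum_{j\ge1}j\cdot j^{1-d}\cdot j\le C\lambda,
\]
again because $d>4$. For small $\lambda$, we conclude that $\sum_{x\in T}[G^{\HH_i}(0,x)-G^{\HH_{i-1}}(0,x)]\ge c$. Summing over $1\le i\le k$ gives $\sum_TG\ge ck$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:lower}}]
By symmetry, we may assume that $x_1=|x|=:n$ for $G$ as well as for $P$. Let $a=a(d)$ be a large integer, fixed in \eqref{eq:a} below, and set
\[
\ell:=\min(n,L),\qquad s:=\Big\lfloor\frac{\ell}{40da}\Big\rfloor,\qquad r:=4das\le\frac\ell{10}.
\]
If $s=0$, then $n\le40da(1+n/L)$. A shortest path from $0$ to $x$ is self-avoiding and stays in $\HH$, so $f(x)\ge(4d)^{-dn}\ge ce^{-Cn/L}$ and we are done.

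Assume now that $s\ge1$, and let $D:=\{z\in\Z^d:z_1\ge r\}$. By \eqref{eq:M} and Lemma~\ref{lem:seed} with $k=3r$, there is a point $o\in\Lambda_{9r}$ with $o_1=3r$ such that
\begin{equation}\label{eq:o}
f(o)\ge cr^{-p}\qquad\text{and}\qquad f\le C_1f(o)\ \text{ on }D,
\end{equation}
where $C_1=C_1(d)$ does not depend on $a$. We choose $a$ so that
\begin{equation}\label{eq:a}
b^{4da}>C_1\qquad\text{and}\qquad c_1a^{-d}b^{a/3-1}>1,
\end{equation}
and then $\lambda_0\le\lambda_1$ so that Proposition~\ref{prop:harnack} and Lemma~\ref{lem:seed} hold for $\lambda<\lambda_0$.

Consider the norm $N(z):=\max(|z_1|,|z|/3)$, which satisfies $|z|/3\le N(z)\le|z|$. It is chosen so that $N(o-x)=n-3r$, which holds because $|o-x|\le n+9r\le3(n-3r)$. The function
\[
\Phi(z):=f(z)\,b^{-N(z-x)/s}
\]
tends to $0$ at infinity, so it attains its maximum over $D$ at some point $y$, and $\Phi(y)\ge\Phi(o)>0$.

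The point $y$ is far from the boundary of $D$. Indeed, if $z\in D$ and $z_1<2r$, then $N(z-x)\ge N(o-x)+r$, so that $\Phi(z)\le C_1b^{-4da}\Phi(o)<\Phi(o)$ by \eqref{eq:o} and \eqref{eq:a}. Hence $y_1\ge2r$ and $\Lambda_r(y)\subset D$. The maximality of $\Phi(y)$ and the triangle inequality now give \eqref{eq:slow}. By Proposition~\ref{prop:harnack},
\begin{equation}\label{eq:spread}
f\ge c_1a^{-d}f(y)\qquad\text{on }\Lambda_{as}(y).
\end{equation}

We claim that $x\in\Lambda_{as}(y)$. If not, let $v$ be a lattice point closest to $y+as\frac{x-y}{|x-y|}$. Then $v\in\Lambda_{as}(y)\subset D$ and $N(v-x)\le N(y-x)-\frac{as}3+\frac12$. It follows from \eqref{eq:spread} and \eqref{eq:a} that
\[
\Phi(v)\ge c_1a^{-d}b^{a/3-1}\Phi(y)>\Phi(y),
\]
which is absurd.

We can therefore apply \eqref{eq:spread} at $x$. Since $f(y)\ge\Phi(y)\ge\Phi(o)$, we get
\[
f(x)\ge c_1a^{-d}\Phi(o)\ge cr^{-p}b^{-n/s}.
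\]
Finally, $r\le n$ and $n/s\le80da\,n/\ell\le80da(1+n/L)$. Thus $f(x)\ge cn^{-p}e^{-Cn/L}$, as required.
\end{proof}

\appendix
\section{Appendix: proof of Lemma~\ref{lem:SL}}\label{app}

Write $W(\gamma):=\beta^{|\gamma|}\rho(\gamma)$. A path from $v$ to $x$ in $\Lambda$ that does not stay in $S$ consists, in a unique way, of a path $\gamma_1$ in $S$ from $v$ to some $y$, a step from $y$ to some $z\in\Lambda\setminus S$, and a path $\gamma_2$ in $\Lambda$ from $z$ to $x$. Its weight is
\[
W(\gamma_1)\,\beta\,W(\gamma_2)\,(1-\lambda)^I,\qquad I:=\#\{(i,j):\gamma_1(i)=\gamma_2(j)\}.
\]
The middle expression in \eqref{eq:SL} is therefore equal to
\[
\sum_{(\gamma_1,\gamma_2)}W(\gamma_1)\,\beta\,W(\gamma_2)\big(1-(1-\lambda)^I\big).
\]
This is non-negative, and at most $\lambda\sum_{(\gamma_1,\gamma_2)}W(\gamma_1)\beta W(\gamma_2)I$.

To bound the last sum, take a pair $(i,j)$ counted by $I$, and cut $\gamma_1$ at time $i$ and $\gamma_2$ at time $j$. With $u:=\gamma_1(i)\in S$, this produces paths from $v$ to $u$ and from $u$ to $y$ in $S$, and paths from $z$ to $u$ and from $u$ to $x$ in $\Lambda$. These four paths determine $(\gamma_1,\gamma_2,i,j)$. The product of their weights is at least $W(\gamma_1)W(\gamma_2)$, since cutting only removes factors $1-\lambda$. Consequently,
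\[
\sum_{(\gamma_1,\gamma_2)}W(\gamma_1)\,\beta\,W(\gamma_2)\,I\le\sum_{u\in S}\sum_zG^S(v,u)\,\nu^S(u,z)\,G^\Lambda(z,u)\,G^\Lambda(u,x),
\]
which proves the right inequality of \eqref{eq:SL}.\qed

\end{document}
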